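\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bd}{{\bf d}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pinned Half-Quantum Vortices and the Disturbed Spin State of the
A-like Phase of $^3$He in Anisotropic Aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the stability and the NMR shifts of the ``disturbed''
state of the A-like phase of $^3$He in aerogel can be derived from
pinned half-quantum vortices. For explicit vortex arrays the absolute
minimum of the spin energy has a shift proportional to the cosine of
the tipping angle and no longitudinal resonance. A dense square
lattice halves the shift, and its texture remains stable down to zero
field. Arrays with threefold symmetry give every reduction factor
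above 2. Their textures are noncoplanar. The observed factor 3, which
the planar spin glass model cannot give, requires $\bd$ to leave the
plane normal to the field.

PACS numbers: 67.57.Lm, 67.57.Pq, 67.57.Fg
\end{abstract}

\section{Introduction}

In 2007 Dmitriev, Krasnikhin, Mulders and Zmeev found~\cite{source}
that radiofrequency (RF) excitation during the superfluid transition
leaves $^3$He in anisotropic aerogel in a long-lived {\it disturbed}
state. Its NMR shift varies with the tipping angle as $\cos\beta$, and
it shows no longitudinal resonance. In a field {\bf H} transverse to
the aerogel axis, the ratio ${\cal R}$ of the undisturbed shift to the
disturbed one was about 2 in one sample and near 3 in the other. The
shift was also reduced in longitudinal field, and the state survived a
decrease of $H$ to 0.5~Oe. Pinned domain walls were tentatively
proposed as its origin.

Later the state was interpreted as a spin glass~\cite{glass}, with the
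spin vector $\bd$ random in the plane normal to {\bf H}. This gives the
$\cos\beta$ law and ${\cal R}=2$. However, the distribution of $\bd$ is
postulated, and it gives neither ${\cal R}=3$ nor a change in
longitudinal field. In~\cite{skyrmion} this glass was classified as a
smooth skyrmion texture. Half-quantum vortices (HQVs)~\cite{VM} have
meanwhile been found pinned in nematic aerogel~\cite{Autti,Makinen}.
Their textures, including square lattices, were computed with $\bd$
confined to a plane~\cite{Autti,Zavjalov}.

Here we drop both the postulated distribution and the restriction to a
plane. We obtain the shift for an arbitrary texture, and prove that
arrays of pinned HQVs have ground states with the NMR properties listed
above, for every ${\cal R}\ge2$. The link between half-integer vortices
and spin glass frustration goes back to Villain~\cite{Villain}.

\section{Details of the model}

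We use the standard energy of the A phase with the orbital vector $\bl$
fixed along $\hat{\bf z}$. After rescaling $z$ to make the spin
stiffness $K$ isotropic,
\begin{equation}\label{E}
E=\frac K2\int\left(|\nabla\bd|^2+\bd\cdot T\bd\right),\qquad
T=\lambda\,\bh\bh-g\,\bl\bl,\qquad |\bd|=1 .
\end{equation}
Here $\bh={\bf H}/H$, $g=\xi_D^{-2}$ and
$\lambda=\xi_H^{-2}=g(H/H_D)^2$, with $\xi_D\sim10~\mu$m and
$H_D\sim30$~Oe. No spin current crosses the surface, so
$\partial_n\bd=0$.

Around an HQV the phase changes by $\pi$ and $\bd$ changes sign. Its
core is modelled as an immobile tube of radius $a$, with the same
boundary condition. The energy of the mass flow does not depend on
$\bd$. We call a function {\it twisted} if it changes sign around every
core, as each component of $\bd$ does. Neither the plane nor the sense
of rotation of $\bd$ around a core is prescribed. Unless stated
otherwise, vortices are parallel to $\hat{\bf z}$.

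An equilibrium texture obeys
\begin{equation}\label{EL}
-\nabla^2\bd+T\bd=\Lambda\bd,\qquad \Lambda=|\nabla\bd|^2+\bd\cdot T\bd .
\end{equation}
We call it {\it stable} if the second variation
\begin{equation}\label{q}
q(\bv)=\int\left(|\nabla\bv|^2+\bv\cdot T\bv-\Lambda|\bv|^2\right)
\end{equation}
is nonnegative for all twisted $\bv\perp\bd$. A {\it ground state} is
an absolute minimum of (\ref{E}) at given vortex positions. It does not
depend on $z$, since every cross-section can be minimized in the same
way.

Our periodic arrays consist of mirror copies of one cell, a square or
an equilateral triangle of side $L$, and the sample is a union of
cells. The energy is at least the sum of the minima for the separate
cells, and mirror copies of one minimizer attain this sum. Hence a
ground state minimizes the energy in every cell.

We use three standard facts. In two dimensions, finite-energy solutions
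of (\ref{EL}) with $T=0$ are smooth~\cite{Helein}, and reflection
extends this to our boundaries. A solution of a linear equation with
leading term $\nabla^2$ and smooth coefficients is zero if it vanishes
on an open set, or together with its normal derivative on a piece of
the boundary (unique continuation). In two dimensions, at a zero of
order $k$, such a scalar solution has a harmonic leading term and $2k$
nodal arcs.

\section{Results}

We begin with NMR, which shows what kind of texture is needed. Choose
axes with ${\bf e}_3=\bh$ and $\bl={\bf e}_1\sin\mu+{\bf e}_3\cos\mu$,
and define the volume averages
\[
Q_{ij}=\av{d_id_j},\qquad p=Q_{33},\qquad D=Q_{11}-Q_{22}.
\]
{\it To first order in the dipole energy, the shift for any equilibrium
texture is}
\begin{equation}\label{shift}
\frac{\Delta\omega}{\Delta\omega_0}=c\left[(1-3p)
\left(\tfrac32\sin^2\mu-1\right)\cos\beta
+\tfrac14D\sin^2\mu\,(1+\cos\beta)\right].
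\end{equation}
Here $\Delta\omega_0=\Omega^2/2\omega_L$, with $\Omega$ and $\omega_L$
the Leggett and Larmor frequencies, and
$c=(1-p\,\delta\chi/\chi)^{-1}\ge1$, with $\chi-\delta\chi$ the
susceptibility along $\bd$. As usual in this approximation,
(\ref{shift}) refers to the initial frequency of the free induction
signal and, for $\beta\to0$, to the mean frequency of the continuous
wave line. For $p=0$ it gives the known results~\cite{glass} for the
undisturbed state ($D=1$) and the planar glass ($D=0$).

To derive (\ref{shift}), note that without the dipole torque the
Leggett equations~\cite{Leggett} are solved by a rigid rotation $R(t)$
of the whole equilibrium distribution of spin and $\bd$. Its angular
velocity is $\gamma(R{\bf H}-{\bf H}-{\bf H}_{\rm RF})$, where $\gamma$
is the gyromagnetic ratio. After a resonant pulse
$R=R_3(\alpha)R_2(\beta)R_3(-\alpha)$ with $\dot\alpha=-\omega_L$. Spin
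currents conserve the total spin, whose mean density is
$S=\chi\omega_L/c\gamma^2$. Only the dipole torque shifts its
precession:
\[
\Delta\omega=-\frac1S\frac{\partial\overline U}{\partial\cos\beta},
\qquad U=-\frac{\chi\Omega^2}{2\gamma^2}\,\bn\cdot Q\bn,
\qquad \bn=R^{-1}\bl ,
\]
where the bar is the average over $\alpha$. With $x=\cos\beta$,
\begin{align*}
n_3&=x\cos\mu+\sin\beta\sin\mu\cos\alpha,\\
n_1+in_2&=\tfrac12\sin\mu\left[1+x-(1-x)e^{2i\alpha}\right]
-\sin\beta\cos\mu\,e^{i\alpha}.
\end{align*}
The equilibrium energy is stationary under uniform spin rotations, so
$Q$ commutes with $T$. Thus $Q_{13}$ and $Q_{23}$ are $O(g/\lambda)$
and enter only in the next order. What remains is
\[
\overline{\bn\cdot Q\bn}=\frac{1-p}2-\frac{1-3p}2
\left[x^2\cos^2\mu+\frac{1-x^2}2\sin^2\mu\right]
+\frac D8(1+x)^2\sin^2\mu ,
\]
and differentiation gives (\ref{shift}).

The second derivative of $\gamma^2U$ under a uniform rotation about
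$\bh$ is $\chi\Omega^2(D\sin^2\mu+Q_{13}\sin\mu\cos\mu)$. By Leggett's
sum rule~\cite{Leggett} it equals
$(2/\pi)\int_0^\infty\omega\chi''_\parallel\,d\omega$. To the same
order, therefore, the longitudinal absorption vanishes when $D=0$. In
transverse field stability requires $D\ge0$, and (\ref{shift}) gives
\begin{equation}\label{ratio}
\frac1{\cal R}=\frac c2(1-3p+D),\qquad\mbox{hence}\qquad
p\ge\frac13\left(1-\frac2{\cal R}\right).
\end{equation}
In longitudinal field the shift is $c(1-3p)$ times the undisturbed one.
So {\it no stable texture with $\bd\perp{\bf H}$ has ${\cal R}>2$ or a
reduced mean shift in longitudinal field}, whatever its length scale.
The ratio 3 requires $p\ge1/9$.

\medskip

We next ask whether smooth textures (walls, skyrmions, spin vortices
with soft cores) can be responsible. {\it In a homogeneous circular
cylinder, box or equilateral triangular prism, every stable nonsingular
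texture is uniform, in any field.} This follows by the known argument
for convex domains~\cite{convex}. Differentiating (\ref{EL}) shows that
$\bv=\partial_i\bd$ has $q(\bv)=\oint\bv\cdot\partial_n\bv$. Therefore
\[
\sum_iq(\partial_i\bd)=\frac12\oint\partial_n|\nabla\bd|^2
=-\frac1{r_0}\int_{\rm side}|\partial_\tau\bd|^2\le0 ,
\]
where $r_0$ is the cylinder radius, $\tau$ is the azimuthal arc length,
and flat faces give zero. Stability forces all these terms to vanish.
Every directional derivative $\bv$ of $\bd$ then minimizes $q$, so
$\partial_n\bv\parallel\bd$ on the surface. Where $\bv=0$ we also have
$\bd\cdot\partial_n\bv=0$, and so $\partial_n\bv=0$. The derivative
normal to a flat face vanishes on that face, and hence everywhere by
unique continuation. This settles the box and the prism. In the
cylinder it gives $\partial_z\bd=0$. Then $\nabla\bd=0$ on the side,
and hence everywhere.

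A second restriction holds for arbitrarily strong pinning, that is, for
any spatial variation of $K$, $\lambda$, $g$ and $\bl$. Let a
nonsingular texture lie in one plane of spin space. Taking the normal
to this plane as $\bv$ in (\ref{q}), now with weight $K$, we find that
stability requires
\begin{equation}\label{Landau}
\av{K|\nabla\bd|^2}\le\av{K(\lambda+g)} .
\end{equation}
At 0.5~Oe, $\lambda/g\sim3\times10^{-4}$. A nonsingular planar glass
with a scale much shorter than $\xi_D$ is therefore unstable in this
field. HQVs remove the restriction, because a constant $\bv$ is not
twisted.

\medskip

Consider now a square lattice of HQVs, one at the centre of each cell.
Map the cell, with its core removed, conformally onto an annulus with
coordinate $e^{s+i\varphi}$. Put $\Phi_0=\varphi/2$ and
$\bd_0={\bf e}_1\cos\Phi_0+{\bf e}_2\sin\Phi_0$, and continue $\bd_0$
by reflections. For any texture let
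$G=\av{|\nabla\bd|^2}-\av{|\nabla\bd_0|^2}$. {\it Then $G\ge0$, and for
every unit vector $\bn$}
\begin{equation}\label{half}
\av{(\bn\cdot\bd)^2}\le\frac12+\sqrt{\frac{2G}\Gamma}+\frac G{2\Gamma}.
\end{equation}
Here $2\Gamma$ is the first nonzero Neumann eigenvalue of the cell for
ordinary functions, so $\Gamma\approx\pi^2/2L^2$ for $a\ll L$. Thus
$\bd$ cannot be more than half aligned with any axis without paying
gradient energy. That a single half-vortex has least energy when planar
is known (see, for example,~\cite{single}). We need the quantitative
form (\ref{half}).

Its right side is concave and increasing in $G$, so it is enough to
treat one cross-section of one cell. A real twisted function can be
written as $\theta={\rm Re}(\psi e^{i\varphi/2})$ with
$\psi=\sum_{k\ge0}\psi_k(s)e^{ik\varphi}$. By conformal invariance,
\begin{align}
\int\left(|\nabla\theta|^2-|\nabla\Phi_0|^2\theta^2\right)
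&=\pi\sum_{k\ge0}\int\left(|\psi_k'|^2+k(k+1)|\psi_k|^2\right)ds
\nonumber\\
&\ge\frac12\int|\nabla\psi|^2\ge\Gamma\int|\psi-\av\psi|^2 .\label{gap}
\end{align}
The last integral is at least the squared distance from $\theta$ to the
span of $\cos\Phi_0$ and $\sin\Phi_0$. Let
${\bf P}={\bf A}\cos\Phi_0+{\bf B}\sin\Phi_0$ be the orthogonal
projection of $\bd$ on this span. Summing (\ref{gap}) over the
components of $\bd$ gives
$r^2\equiv\av{|\bd-{\bf P}|^2}\le G/\Gamma$.

Add a constant to $\Phi_0$ so that ${\bf A}\perp{\bf B}$ and $A\ge B$.
A quarter turn of the cell adds $\pi/2$ to $2\Phi_0$. Hence
$\av{e^{2i\Phi_0}}=0$, and $\cos2\Phi_0$ is distributed symmetrically
about zero with mean square $1/2$. We have
$P^2=\sigma^2+\delta\cos2\Phi_0$, where $\sigma^2=1-r^2$ and
$\delta=(A^2-B^2)/2$. From $|\bd|=1$ and
$\sqrt{1+t}+\sqrt{1-t}\le2-t^2/4$ we get
\[
\sigma^2=\av{\bd\cdot{\bf P}}\le\av P
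\le\sigma\left(1-\frac{\delta^2}{16\sigma^4}\right).
\]
Thus $\delta^2\le16\sigma^4(1-\sigma)\le8r^2$, which also holds if
$\sigma=0$. Finally
$\av{(\bn\cdot\bd)^2}\le A^2/2+r^2=(1+\delta+r^2)/2$, which proves
(\ref{half}).

Put $\epsilon=g/\Gamma\approx2L^2/\pi^2\xi_D^2$. Take a ground state,
or any texture with energy not above that of $\bd_0$. It satisfies
$G+\lambda p\le g$ for every direction of the field. Applying
(\ref{half}) to ${\bf e}_1$ and ${\bf e}_2$ gives
\begin{equation}\label{pD}
p\le g/\lambda,\qquad |D|\le2\sqrt{2\epsilon}+\epsilon+g/\lambda .
\end{equation}
{\it For $L\ll\xi_D$ and $H\gg H_D$ the ground state therefore has
${\cal R}=2$, obeys the $\cos\beta$ law and has no longitudinal
resonance.} The errors do not depend on the size of the sample.

In transverse field the comparison with $\bd_0$ is sharper:
$G+\lambda p\le gy$, where $y=Q_{11}-1/2$. Then (\ref{half}) gives
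$y\le\sqrt{2\epsilon y}+\epsilon y/2$. Since
$1/c{\cal R}=Q_{11}-p$, for $\lambda\ge g$ and $\epsilon<2$ we obtain
\begin{equation}\label{sharp}
\frac12\le\frac1{c{\cal R}}\le\frac12+y_0,\qquad p\le\frac g\lambda\,y_0,
\qquad y_0=\frac{2\epsilon}{(1-\epsilon/2)^2}.
\end{equation}

Exact periodicity is not essential. Let the vortices be displaced and
bent by a deformation with strain at most $\zeta\ll1$, and let $K$ vary
by at most a fraction $\zeta$. Each term of (\ref{E}) then changes by a
factor $1+O(\zeta)$. In the undeformed coordinates the ground state has
$G+\lambda p\le g+O(\zeta)[g+L^{-2}\ln(L/a)]$, and (\ref{half}) applies
as before.

The square lattice also accounts for the survival of the state in low
field. {\it For small enough $L/\xi_D$, at fixed $a/L$, one and the
same texture is a stable equilibrium in every transverse field,
including $H=0$.} To find it, minimize the energy of a cell among the
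textures ${\bf e}_1\cos\Phi+{\bf e}_2\sin\Phi$ with the winding of
$\Phi_0$, and continue by reflections. The result does not depend on
$\lambda$, solves (\ref{EL}) for every $\lambda$, and has energy not
above that of $\bd_0$.

In each cell $q$ splits into an in-plane part, nonnegative by
construction, and the form of ${\cal A}+\lambda$ for
$\bv=\theta\,{\bf e}_3$, where ${\cal A}=-\nabla^2-\Lambda$. The
components of (\ref{EL}) show that $0$ and $g$ are eigenvalues of
${\cal A}$. Since $\nabla^2(\Phi-\Phi_0)=g\sin\Phi\cos\Phi$, the
quantity $L^2(\Lambda-|\nabla\Phi_0|^2)$ tends uniformly to zero with
$gL^2$. By (\ref{gap}), the third eigenvalue of ${\cal A}$ then exceeds
$\Gamma/2>g$. So $0$ and $g$ are the two lowest eigenvalues, and
${\cal A}+\lambda\ge0$. Summing over cells and cross-sections proves
stability against all three-dimensional perturbations.

\medskip

By (\ref{ratio}), ratios above 2 need a different kind of texture. Take
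as the cell an equilateral triangle with three cores, placed at a
distance $b$ from its centre on the perpendiculars to the sides.
{\it For $T=0$ the ground state $\bd_*$ of this cell is unique up to an
orthogonal transformation of spin space. It is noncoplanar, and}
\begin{equation}\label{Qm}
Q=p_0\,{\bf mm}+\frac{1-p_0}2\,(1-{\bf mm})
\end{equation}
{\it for some unit vector {\bf m}. Any given $p_0$ between $0$ and $1$
is attained at a suitable $b$, provided the cores are thin enough.}

The proof has three steps. The first uses the nodal line method
developed for half-integer magnetic fluxes in~\cite{nodal}. Let $V$ be
a bounded smooth function with the symmetry of the triangle, and
suppose that ${\cal A}=-\nabla^2-V\ge0$ on twisted functions. We claim
that a zero mode $\theta$ is determined by $\theta(0)$ and
$\nabla\theta(0)$, the origin being the centre. The six symmetries act
on twisted functions, with signs fixed by leaving $\theta(0)$
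unchanged.

The nodal lines of a zero mode cannot divide the cell. Otherwise
$\theta$, set to zero outside one nodal domain, would still have zero
energy. It would be a zero mode, contrary to unique continuation. Nodal
lines have no interior ends, so the arcs leaving the centre must lead,
without meeting, to different components of the boundary. There are
four components: three cores and the perimeter. A zero at the centre
thus has order at most 2.

Suppose zeros of order 2 occur. Their leading terms form an invariant
subspace of the harmonic quadratic polynomials, and hence all of this
two-dimensional space. With the $x$ axis through a core, there is then
a mode that is even in $y$ and starts as $x^2-y^2$. Its four arcs form
two mirror pairs. The arcs of a pair must end on different components,
so all four end on components moved by the mirror. Only two cores are
moved, a contradiction. This proves the claim. In particular, the zero
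modes comprise at most one invariant function and one pair transforming
as $(x,y)$.

The second step uses a spare component to certify a global minimum, an
idea known from semidefinite programming~\cite{BM} and from harmonic
maps into spheres of high dimension~\cite{KS}. Allow $N$ twisted
components, drop the constraint $|\bd|=1$, and minimize
\[
F_\kappa=\int\left[|\nabla\bd|^2+\tfrac12\kappa(|\bd|^2-1)^2\right].
\]
The components of a minimizer are zero modes of
${\cal A}=-\nabla^2+\kappa(|\bd|^2-1)$. As
${\cal A}\ge-\nabla^2-\kappa$, the number of independent zero modes has
a bound independent of $N$. For $N$ above this bound one component can
be made zero by a rotation, and varying that component gives
${\cal A}\ge0$. For a field $\bd'$ with any number of components,
\[
F_\kappa[\bd']-F_\kappa[\bd]=\sum_j(d'_j,{\cal A}d'_j)
+\frac\kappa2\int\left(|\bd'|^2-|\bd|^2\right)^2 .
\]
So $\bd$ is optimal for any number of components, and all minimizers
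have the same $|\bd|^2$. This function is therefore symmetric, and the
first step applies.

Combine the six symmetry images of $\bd$, each divided by $\sqrt6$,
into one field with $6N$ components. This is again a minimizer. Its
tensor $\sum_jd_j\otimes d_j$ is invariant, nonnegative and built from
zero modes. By Schur's lemma it equals
$w_1\otimes w_1+w_2\otimes w_2+u\otimes u$, where $u$ is invariant and
${\bf w}=(w_1,w_2)$ transforms as $(x,y)$. Hence $(w_1,w_2,u)$ is a
minimizer with only three components.

Now let $\kappa\to\infty$. The minimum of $F_\kappa$ does not exceed
$\int|\nabla\bd'|^2$ for any unit field $\bd'$. A subsequence therefore
converges weakly to a unit field $\bd_*=(w_1,w_2,u)$ with the same
symmetry, which minimizes $\int|\nabla\bd|^2$ among unit fields with
any number of components. Varying a fourth component gives
$-\nabla^2-|\nabla\bd_*|^2\ge0$, and the first step applies again.

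By symmetry ${\bf w}(0)=0$, so $u(0)=\pm1$. A twisted function must
vanish somewhere, so ${\bf w}\not\equiv0$. By the first step
$\nabla{\bf w}(0)$ is a nonzero multiple of the unit matrix. Thus
$\bd_*$ covers an open patch of the sphere and is not coplanar. The
components of any other minimizer have zero total energy for the
operator above, so they are zero modes. That minimizer is therefore
$M\bd_*$ with a constant matrix $M$. Since $M$ preserves length on an
open patch of the sphere, it is orthogonal. Symmetry gives (\ref{Qm})
with $p_0=\av{u^2}$.

The third step is to find the range of $p_0$. Compare $\bd_*$ with the
unit field $(\bd_*\cos t,\bd_1\sin t)$, where $t$ is a function and
$\bd_1$ is a twisted unit field defined where $t\ne0$. Minimality gives
\begin{equation}\label{glue}
\int\sin^2t\left(|\nabla\bd_*|^2-|\nabla\bd_1|^2\right)
\le\int|\nabla t|^2 .
\end{equation}
For $b\to0$, map the full triangle onto the unit disc by
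$f=e^{s+i\varphi}$ with $f(0)=0$. The cores lie in $|f|<\rho$, where
$\rho\to0$. Take $\bd_1=(\cos\frac\varphi2,\sin\frac\varphi2)$, and let
$t$ rise linearly in $s$ from 0 at $|f|=\rho$ to $\pi/2$ at
$|f|=\sqrt\rho$, being constant elsewhere. On a circle enclosing the
three cores all harmonics are half-integer. Those of $u$ are
$\pm\frac32,\pm\frac92,\dots$ by symmetry. Hence
$\oint(|\partial_\varphi\bd_*|^2-\frac14)\,d\varphi\ge2\oint u^2d\varphi$,
and (\ref{glue}) yields
\[
2\int_{|f|>\sqrt\rho}u^2\,ds\,d\varphi\le\frac{\pi^3}{\ln(1/\rho)} .
\]
Since $|u|\le1$, it follows that $p_0\to0$.

In the opposite limit the cores lie within a distance $\rho L$ of the
midpoints of the sides, again with $\rho\to0$. The cell without these
three half-discs is simply connected, so $\bd_1$ may be constant. Let
$t$ rise logarithmically from 0 to $\pi/2$ between the distances
$\rho L$ and $\sqrt\rho\,L$ from the midpoints. By (\ref{glue}),
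$\int|\nabla\bd_*|^2\to0$ on every smaller concentric triangle. There
${\bf w}$ has zero mean by symmetry, so ${\bf w}\to0$ in mean square
and $p_0\to1$. Both limits are uniform in the admissible $a$. At fixed
$a$, compactness and uniqueness of the minimizer make $p_0$ continuous
in $b$. This completes the proof.

We now restore $T$ and let $L/\xi_H\to0$, at fixed shape of the cell
and fixed $g/\lambda<1$. Comparison with rotated copies of $\bd_*$
shows that the gradient energy of the ground state tends to its
minimum. By uniqueness the state tends to one of these copies, and the
same comparison shows that this copy minimizes ${\rm tr}\,TQ$. For
$p_0<1/3$, {\bf m} is then the eigenvector of $T$ with the largest
eigenvalue. It equals $\pm\bh$ in transverse and longitudinal fields,
and differs from it by $O(g/\lambda)$ otherwise. Thus $p=p_0$ and
$D=0$. {\it There is no longitudinal resonance, and}
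\begin{equation}\label{final}
\frac{\Delta\omega}{\Delta\omega_0}
=\frac2{\cal R}\left(\tfrac32\sin^2\mu-1\right)\cos\beta,\qquad
{\cal R}=\frac{2(1-p_0\,\delta\chi/\chi)}{1-3p_0}.
\end{equation}
{\it Every ratio ${\cal R}>2$ occurs.} In this limit the vortices fix
the texture and the field only orients it, so lowering the field does
not destroy it.

\medskip

Noncoplanarity is not special to periodic arrays. Fix three cores at
the corners of an equilateral triangle. {\it Suppose that an arbitrary
array contains a sufficiently accurate copy of this triple,
sufficiently far from all other cores and from the side surface. Then
for small enough $\lambda+g$ its ground state is not coplanar.} The
three thresholds depend only on the triple. The condition is met in
large random arrays in which every local pattern has nonzero frequency.

Suppose this is false. Take a sequence of coplanar ground states, with
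in-plane angle $\Phi$, in which the triple becomes exact and isolated
while $\lambda+g\to0$. Stability gives
\[
q_\Phi(\theta)\equiv\int\left(|\nabla\theta|^2-|\nabla\Phi|^2\theta^2\right)
\ge-(\lambda+g)\int\theta^2 .
\]
Testing with the components of a fixed twisted unit field, times a
cutoff, bounds $\int|\nabla\Phi|^2$ on bounded sets. So a subsequence
converges to a harmonic $\Phi$ on the plane with three holes, with
$\partial_n\Phi=0$ and $q_\Phi\ge0$.

Let $\Phi'$ be its image under a rotation by $120^\circ$, and let
$\eta\to1$ be logarithmic cutoffs with $\int|\nabla\eta|^2\to0$. Then
\[
q_\Phi(\eta\cos\Phi')+q_\Phi(\eta\sin\Phi')
+q_{\Phi'}(\eta\cos\Phi)+q_{\Phi'}(\eta\sin\Phi)=2\int|\nabla\eta|^2 .
\]
Each term is nonnegative and so tends to zero. By the Schwarz
inequality for $q_\Phi$, both $\cos\Phi'$ and $\sin\Phi'$ solve
$-\nabla^2\theta=|\nabla\Phi|^2\theta$. Hence
$|\nabla\Phi'|=|\nabla\Phi|$, and the holomorphic functions
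$\Phi_x-i\Phi_y$ and $\Phi'_x-i\Phi'_y$ differ by a constant phase
factor. Their periods around a core are real and nonzero, so this
factor is $\pm1$. Its cube is 1, so it equals 1.

Thus $\Phi$ has threefold symmetry near the centre, and the bounded
zero mode $\sin(\Phi-\Phi(0))$ has at least six nodal arcs there. With
only three cores and infinity to end on, they divide the plane. The
restriction $\theta_1$ of the mode to one nodal domain has
$q_\Phi(\eta\theta_1)=\int\theta_1^2|\nabla\eta|^2\to0$. It is then
itself a solution, which contradicts unique continuation.

\section{Conclusions}

Pinned HQVs account for more properties of the disturbed state than the
planar spin glass does. First, the $\cos\beta$ law and the absence of
longitudinal resonance follow from energy minimization, with no
assumption about the distribution of $\bd$. Second, the state cannot
decay while the cores stay in place, even in zero field. Third, the
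ratio 3 and the reduced shift in longitudinal field have a common
explanation: $\bd$ leaves the plane normal to {\bf H}. The walls
proposed in~\cite{source} are present in this picture, since a surface
$\bd\cdot\bl=0$ ends on every vortex. They overlap strongly and are
held by the cores.

Two consequences can be tested. By (\ref{final}), the shift in
longitudinal field should be $2/{\cal R}$ of its undisturbed value,
that is $2/3$ in a sample with ${\cal R}=3$. Also, for any array of
straight vortices, comparing the ground states in two fields gives
$(\lambda_2-\lambda_1)(p_2-p_1)\le0$, and comparing with a planar
texture gives $p=O(1/\lambda)$. By (\ref{ratio}), the excess of
${\cal R}$ over 2 must disappear in high fields. This could
distinguish the present mechanism from a distortion of $\bl$ by the RF
excitation, which would also reduce the shifts and lies outside our
model.

These results do not prove that the samples of~\cite{source} contained
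HQVs. Smooth textures are excluded in homogeneous aerogel, but with
strong inhomogeneity we have only the restriction (\ref{Landau}) on
coplanar ones. Pinning of HQVs in silica aerogel is assumed, although
it is known for vortices in the B-like phase~\cite{vort} and for HQVs
in nematic aerogel~\cite{Autti,Makinen}. For a strongly disordered
tangle we have not calculated $p$ or $D$.

We have also treated the reported shifts as mean frequencies and have
not fitted the data. In particular, the pulsed amplitudes
in~\cite{source}, 590 and 395~Hz at slightly different temperatures,
suggest a ratio below 2. That would require $D>0$ and some admixture of
the second term in (\ref{shift}). Finally, we do not explain how weak
pulses near the transition create the vortices, or why they do so only
in transverse field.

\end{document}
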